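\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OF}{\mathcal{O}}
\newcommand{\cond}{\mathrm{cond}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A short proof of the Dimitrov--Nyssen theorem\\ on test vectors for trilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dimitrov and Nyssen found translates of new vectors on which an invariant
trilinear form for $\mathrm{GL}_2(F)$ is non-zero, where $F$ is a
non-Archimedean local field. We give a short proof of their theorem, under a
slightly weaker hypothesis. The form is never constructed or evaluated.
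Instead, a Hecke operator shows that its vanishing at the proposed vector would
force a Borel-equivariant pairing to factor through Jacquet modules, in a way
that minimality allows us to exclude.
\end{abstract}

\section{Introduction}

\subsection{Which vectors detect a trilinear form?}

Fix a non-Archimedean local field $F$. Write $\OF$ for its valuation ring and
$\pi$ for a uniformizer, and put
$$q=\#(\OF/\pi),\qquad G=\mathrm{GL}_2(F),\qquad
\gamma=\begin{pmatrix}\pi^{-1}&0\\0&1\end{pmatrix}.$$
The letters $V,V_1,V_2,V_3$ always stand for infinite dimensional irreducible
admissible complex representations of $G$. We write $\omega_i$, $n_i$ and $v_i$
for the central character, the conductor and a new vector of $V_i$ (see section
\ref{new}), and we suppose throughout that
\begin{equation}\label{central}
\omega_1\omega_2\omega_3=1.
\end{equation}

\begin{theorem}[{Prasad \cite[Theorems 1.1 and 1.4]{P}}]\label{prasad}
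Suppose that some $V_i$ is not supercuspidal. Then
$\mathrm{Hom}_G(V_1\otimes V_2\otimes V_3,\C)$ is a line if the root number
$\epsilon(V_1\otimes V_2\otimes V_3)$ equals $1$, and is zero otherwise.
\end{theorem}

Let $\ell$ be a non-zero element of this space. A \emph{test vector} is a pure
tensor on which $\ell$ does not vanish. The tensor $v_1\otimes v_2\otimes v_3$
is one when the $V_i$ are all unramified (Prasad \cite[Theorem 1.3]{P}), and
when they are all unramified twists of the Steinberg representation (Gross and
Prasad \cite[Proposition 6.3]{GP}). In general the new vectors have to be
translated.

\subsection{Main result}

Twisting the $V_i$ by characters $\eta_i$ of $F^\times$ with
$\eta_1\eta_2\eta_3=1$ does not change their tensor product. Dimitrov and
Nyssen use this freedom to normalize the triple.

\begin{definition}[{\cite[Definition 1.1]{DN}}]\label{minimal}
A representation is \emph{minimal} if none of its twists has a smaller
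conductor. The triple $(V_1,V_2,V_3)$ is \emph{minimal} if one of the following
holds:
\begin{enumerate}[(a)]
\item every $V_i$ which is not supercuspidal is minimal;
\item no $V_i$ is supercuspidal, and no twist with $\eta_1\eta_2\eta_3=1$
lowers $n_1+n_2+n_3$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $(V_1,V_2,V_3)$ be a minimal triple with
$\epsilon(V_1\otimes V_2\otimes V_3)=1$ and $n_3\geq n_1,n_2$. Suppose that the
$V_i$ are not all supercuspidal, and that whenever two of them are
supercuspidal of equal conductor, the remaining one is ramified. Then
\begin{equation}\label{vectors}
\gamma^{n_3-n_1}v_1\otimes v_2\otimes v_3\qquad\text{and}\qquad
v_1\otimes\gamma^{n_3-n_2}v_2\otimes v_3
\end{equation}
are test vectors.
\end{theorem}

This contains the main theorem of Dimitrov and Nyssen \cite[Theorem 4]{DN},
in which the remaining representation has to be a ramified \emph{principal
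series}.

For brevity, call a representation \emph{good} if it is minimal and not
supercuspidal. We obtain Theorem \ref{main} from the next statement by
renumbering the $V_i$.

\begin{theorem}\label{core}
Let $\ell$ be a non-zero $G$-invariant linear form on
$V_1\otimes V_2\otimes V_3$, where $n_3\geq n_1,n_2$. Suppose that:
\begin{enumerate}[(i)]
\item $V_1$ is good;
\item we do not have $0=n_1<n_2=n_3$;
\item there is no ramified character $\nu$ such that $V_2\otimes\nu$ and
$V_3\otimes\nu^{-1}$ are both good.
\end{enumerate}
Then $\ell$ is non-zero on both vectors \eqref{vectors}.
\end{theorem}

\begin{remark}
Condition (iii) is automatic when $V_2$ is unramified or an unramified twist of
the Steinberg representation (Lemma \ref{good}). So Theorem \ref{core} also
reproves the two results on test vectors quoted above, as well as
\cite[Theorem 3]{DN}, where $n_1=n_2=0<n_3$.
\end{remark}

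\subsection{Relation to earlier work}

The proof in \cite{DN} has two branches. When at most one $V_i$ is
supercuspidal, it obtains $\ell$ from a toric functional, using the orbits of
$G$ on $\mathbb{P}^1\times\mathbb{P}^1$, the vanishing of an $\mathrm{Ext}^1$
group and a multiplicity one theorem of Waldspurger. It then works with
explicit formulas for the translates of new vectors in each type of induced
representation, and it quotes the cases treated by Prasad and by Gross and
Prasad. When two $V_i$ are supercuspidal, it obtains $\ell$ from an explicit
pairing of Kirillov models. This second branch is attributed there to the
method of \cite{P}, and in part to Broussous.

Later work has evaluated local triple product integrals of unitary
representations in many situations. Hu \cite{Hu} does so with matrix
coefficients. Nelson, Pitale and Saha \cite{NPS} and Hsieh \cite{Hs} use the
link with Rankin--Selberg integrals found by Michel and Venkatesh
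\cite[Lemma 3.4.2]{MV}; see also Jo \cite{Jo} for Rankin--Selberg integrals of
new vectors. These computations give exact values, which our argument does not.

We keep three devices from \cite{DN}: Frobenius reciprocity applied to a
function of small support (their sections 4.2 and 4.4, and a standard step in
Rankin--Selberg theory), the vanishing of linear forms whose level is below the
conductor (their section 3.4), and the Atkin--Lehner symmetry (their sections
4.3 and 4.4). The simplification comes from Lemma \ref{key}, which applies to an
\emph{arbitrary} equivariant pairing, whatever the types of $V_2$ and $V_3$.
It starts from the local form of the classical adjunction between $U_p$ and
$f(z)\mapsto f(pz)$. With this lemma the whole first branch of \cite{DN}
becomes unnecessary, and so does the explicit pairing of the second. No formula
for a Whittaker function is needed, and no question of convergence or of poles
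arises. We use only the textbook facts listed in section \ref{background};
Theorem \ref{prasad} serves just to translate $\epsilon=1$ into the existence
of $\ell$.

\subsection{Organization of the paper}

Section \ref{background} states the standard facts that we need. Theorem
\ref{core} is proved in section \ref{V1good}, and Theorem \ref{main} is deduced
from it in section \ref{end}.

\section{Background on representations of $G$}\label{background}

\subsection{New vectors and the Hecke operator}\label{new}

Let $B=TN$ be the upper triangular subgroup, with $T$ diagonal and $N$
unipotent. Put $K=K_0=\mathrm{GL}_2(\OF)$ and, for $m\geq1$,
$$K_m=\left\{\mat abcd\in K : (c,d)\equiv(0,1)\bmod \pi^m\right\},\qquad
H=\mat{\OF^\times}{\OF}01,\qquad A=\mat{\OF^\times}001 .$$
The conductor $n=\cond(V)$ is the least $m$ with $V^{K_m}\neq0$. The central
character $\omega$ of $V$ thus satisfies $\cond(\omega)\leq n$. By Casselman
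\cite[Theorem 1 and p.~306]{C}, $V^{K_n}$ is a line, whose generators $v$ are
the new vectors, and
\begin{equation}\label{old}
V^{K_m}=\bigoplus_{0\leq j\leq m-n}\C\,\gamma^jv,\qquad\text{hence}\qquad
V^H=\bigcup_m V^{K_m}=\bigoplus_{j\geq0}\C\,\gamma^jv .
\end{equation}
For $m\geq1$, the space $V^{K_m}$ is stable under the Hecke operator of the
double coset $K_m\gamma^{-1}K_m$, namely
$$U=\sum_{x\in\OF/\pi}\mat1x01\gamma^{-1}.$$

Put $w_n=\mat01{\pi^n}0$. The contragredient of $V$ is isomorphic to
$V\otimes\omega^{-1}$. The latter has the same underlying space and the same
conductor as $V$, and $w_nv$ is a new vector for it.

Finally, averaging over a compact subgroup $C$ of $G$ shows that
\begin{equation}\label{average}
\text{a $C$-invariant linear form on $V$ which vanishes on $V^C$ is zero.}
\end{equation}

\subsection{Induced representations and Jacquet modules}

The facts recalled here are in \cite[\S\S2--3]{JL} and
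\cite[\S\S4.4--4.7]{B}, and in \cite{C} for the conductors.

Given characters $\mu,\mu'$ of $F^\times$, put $\chi\mat ab0d=\mu(a)\mu'(d)$
and $\delta\mat ab0d=|a/d|$. Let $I(\mu,\mu')$ be the representation by right
translation on the locally constant functions $f$ on $G$ with
$f(bg)=(\chi\delta^{1/2})(b)f(g)$ for $b\in B$. Integration of products over $K$
identifies its contragredient with $I(\mu^{-1},\mu'^{-1})$.

A representation $V$ is non-supercuspidal exactly when it is a subquotient of
some $I(\mu,\mu')$. It then determines $\mu$ and $\mu'$ up to order. We call
them \emph{the characters of $V$}; their product is $\omega$. Either
$V\simeq I(\mu,\mu')\simeq I(\mu',\mu)$, or $\mu'/\mu=|\cdot|^{\pm1}$ and $V$ is
a quotient of one of these two spaces, in which case $V$ is called special. One
has
\begin{equation}\label{conductor}
\cond(V)=\begin{cases}
1&\text{if $V$ is special and $\mu,\mu'$ are unramified,}\\
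\cond(\mu)+\cond(\mu')&\text{otherwise.}
\end{cases}
\end{equation}
Supercuspidal representations are ramified.

For any $V$, let $V(N)$ be the span of the vectors $gu-u$ with $g\in N$ and
$u\in V$. The Jacquet module $V_N=V/V(N)$ is finite dimensional. By Kirillov
theory, $V(N)$ is irreducible under $B$, and $V^N=0$. A non-zero $B$-stable
subspace contains some $gu-u\neq0$ with $g\in N$, so
\begin{equation}\label{kirillov}
\text{every non-zero $B$-stable subspace of $V$ contains $V(N)$.}
\end{equation}

\begin{lemma}\label{good}
\begin{enumerate}[(1)]
\item A non-supercuspidal $V$ is good if and only if one of its characters is
unramified. It is then a quotient of some $I(\mu,\mu')$ with $\mu$ unramified.
\item If $A$ fixes a non-zero vector of $V_N$, then $V$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Say $\cond(\mu)\leq\cond(\mu')$. If $\mu$ is ramified, twisting by
$\mu^{-1}$ lowers the conductor, by \eqref{conductor}. If $\mu$ is unramified,
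every twist of $V$ has conductor at least $\cond(\mu'/\mu)=\cond(\mu')$, and at
least $1$ if $V$ is special, so $V$ is minimal. The last assertion holds
because the order of the characters matters only for special $V$, and then both
are unramified.

(2) The $A$-fixed vectors form a finite dimensional $T$-stable direct summand of
$V_N$. So $V_N$ has a one dimensional quotient on which $A$ acts trivially.
Frobenius reciprocity embeds $V$ in some $I(\mu,\mu')$ with $\mu$ unramified.
\end{proof}

\section{The case when $V_1$ is minimal and not supercuspidal}\label{V1good}

In this section the hypotheses of Theorem \ref{core} are in force. By a
\emph{$B$-pairing} we mean a bilinear form $\Phi$ on $V_2\times V_3$ such that
$$\Phi(bu,bu')=\theta(b)\,\Phi(u,u')\qquad(b\in B),$$
for some character $\theta$ of $B$ which is trivial on $A$ and on $N$. In
particular $\Phi$ is $H$-invariant.

\subsection{Going down to the Borel subgroup}

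\begin{lemma}\label{down}
Let $r=\max(n_1,1)$ and $m\geq r$. There are a non-zero $B$-pairing $\Phi$ and a
vector $x\in\gamma^{m-r}V_1^{K_r}$ such that
$$\Phi(u,u')=\ell(x\otimes u\otimes u')\qquad
\text{for all }u\in V_2^{K_m},\ u'\in V_3^{K_m}.$$
\end{lemma}

\begin{proof}
By (i) and Lemma \ref{good} there is a surjection $p:I(\mu,\mu')\to V_1$ with
$\mu$ unramified. Through $p$, the form $\ell$ defines a non-zero $G$-map from
$V_2\otimes V_3$ to the contragredient $I(\mu^{-1},\mu'^{-1})$. Let $\Phi$ be
this map followed by evaluation at $1$. The image of $u\otimes u'$ is then the
function $g\mapsto\Phi(gu,gu')$. So $\Phi$ is a non-zero $B$-pairing, with
$\theta=\chi^{-1}\delta^{1/2}$, and
\begin{equation}\label{frobenius}
\ell(p(f)\otimes u\otimes u')=\int_Kf(k)\,\Phi(ku,ku')\,dk .
\end{equation}

For $s\geq r$ the character $\chi\delta^{1/2}$ is trivial on $B\cap K_s$. Hence
the $K_s$-fixed elements of $I(\mu,\mu')$ supported on
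$$BK_s=\left\{\mat abcd\in G: c\in\pi^sd\,\OF\right\}$$
form a line, with a generator $f_s$ such that $f_s(1)=1$. Since
$K_{s+1}\subset\gamma K_s\gamma^{-1}$ and $BK_s\gamma^{-1}=BK_{s+1}$, the
function $\gamma f_s$ is a non-zero multiple of $f_{s+1}$. Therefore
$p(f_m)\in\gamma^{m-r}V_1^{K_r}$.

If $f=f_m$ and $u,u'$ are fixed by $K_m$, the integrand in \eqref{frobenius}
equals $\Phi(u,u')$ on $K\cap BK_m$ and vanishes elsewhere. So
$x=p(f_m)/\mathrm{vol}(K\cap BK_m)$ has the required property.
\end{proof}

\subsection{Pairings do not vanish on new vectors}

\begin{lemma}\label{key}
Let $\Phi$ be a non-zero $B$-pairing and let $m\geq\max(n_3,1)$. Then
$\Phi(v_2,V_3^{K_m})\neq0$.
\end{lemma}

\begin{proof}
Suppose that $\Phi(v_2,V_3^{K_m})=0$. For $u\in V_2^H$ and $u'\in V_3^{K_m}$,
equivariance gives
$$\Phi(u,Uu')=q\,\Phi(u,\gamma^{-1}u')=q\,\theta(\gamma)^{-1}\,\Phi(\gamma u,u').$$
As $U$ preserves $V_3^{K_m}$, induction on $j$ yields
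$\Phi(\gamma^jv_2,V_3^{K_m})=0$ for all $j\geq0$. By \eqref{old}, the
$H$-invariant form $\Phi(\bullet,v_3)$ vanishes on $V_2^H$, so it is zero by
\eqref{average}.

The $B$-stable subspace $R=\{u'\in V_3:\Phi(V_2,u')=0\}$ thus contains $v_3$. It
therefore contains $V_3^H$ by \eqref{old}, and $V_3(N)$ by \eqref{kirillov}. For
$g\in N$ we get $\Phi(gu-u,u')=\Phi(u,g^{-1}u'-u')=0$ as well. So $\Phi$
descends to a non-zero $A$-invariant pairing of $(V_2)_N$ with $(V_3)_N$.

These two spaces are sums of eigenspaces for the compact abelian group
$A\simeq\OF^\times$. Choose eigenvectors $\bar u\in(V_2)_N$ and
$\bar u'\in(V_3)_N$ with $\Phi(\bar u,\bar u')\neq0$. Their eigencharacters are
mutually inverse, say $\nu^{-1}$ and $\nu$. If $\nu$ were trivial, then
$\bar u'$ would be fixed by $H$, and averaging would lift it to
$V_3^H\subset R$, which is impossible. So $\nu$ extends to a ramified character
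of $F^\times$. By Lemma \ref{good}(2), both $V_2\otimes\nu$ and
$V_3\otimes\nu^{-1}$ are good, contrary to (iii).
\end{proof}

\subsection{Proof of Theorem \ref{core}}

Put $r=\max(n_1,1)$ and $m=\max(n_3,1)$. Lemmas \ref{down} and \ref{key} show
that
\begin{equation}\label{nonzero}
\ell\ \text{ is not identically zero on }\
\gamma^{m-r}V_1^{K_r}\otimes v_2\otimes V_3^{K_m}.
\end{equation}
We read off a basis of this space from \eqref{old}. By (ii) there are three
possibilities.

\begin{itemize}
\item If $n_1\geq1$, the space is spanned by
$\gamma^{n_3-n_1}v_1\otimes v_2\otimes v_3$.

\item If $n_1=0$ and $n_2<n_3$, it is spanned by
$\gamma^{n_3}v_1\otimes v_2\otimes v_3$ and
$\gamma^{n_3-1}v_1\otimes v_2\otimes v_3$. The form
$\ell(\gamma^{n_3-1}v_1\otimes v_2\otimes\bullet)$ is invariant under
$K_{n_3-1}$, which fixes no non-zero vector of $V_3$. By \eqref{average},
$\ell$ kills the second vector.

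\item If $n_1=n_2=n_3=0$, it is spanned by the
$\gamma^iv_1\otimes v_2\otimes\gamma^jv_3$ with $i,j\in\{0,1\}$. Suppose that
$\ell(v_1\otimes v_2\otimes v_3)=0$. By \eqref{average} with $C=K$, the form
$\ell$ kills every pure tensor with two $K$-fixed factors. This covers all four
vectors, since the one with $i=j=1$ is a $G$-translate of
$v_1\otimes\gamma^{-1}v_2\otimes v_3$. That contradicts \eqref{nonzero}.
\end{itemize}
In each case $\ell(\gamma^{n_3-n_1}v_1\otimes v_2\otimes v_3)\neq0$.

By \eqref{central}, $\ell$ is also an invariant form for the triple of
contragredients $V_i\otimes\omega_i^{-1}$. This triple again satisfies
(i)--(iii), because the contragredient of a good representation is good. What we
have just proved therefore gives
$$\ell(\gamma^{n_3-n_1}w_{n_1}v_1\otimes w_{n_2}v_2\otimes w_{n_3}v_3)\neq0 .$$
Now $\gamma^{n_3-n_1}w_{n_1}=\pi^{n_1-n_3}w_{n_3}$ and
$w_{n_2}=w_{n_3}\gamma^{n_3-n_2}$. Translating by $w_{n_3}^{-1}$, we find
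$\ell(v_1\otimes\gamma^{n_3-n_2}v_2\otimes v_3)\neq0$. \hfill$\square$

\section{Proof of Theorem \ref{main}}\label{end}

\begin{lemma}\label{triple}
Let $(V_1,V_2,V_3)$ be a minimal triple.
\begin{enumerate}[(1)]
\item If $i\neq j$ and $V_i,V_j$ are not both supercuspidal, then one of them
is good.
\item If $V_2\otimes\nu$ and $V_3\otimes\nu^{-1}$ are good for some character
$\nu$, then so are $V_2$ and $V_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) of Definition \ref{minimal} both claims are immediate, so consider
case (b). If (1) failed, the four characters of $V_i$ and $V_j$ would be
ramified. Let $\mu$ be one of least conductor among them, say a character of
$V_i$. By \eqref{conductor}, $\cond(V_i\otimes\mu^{-1})<n_i$ and
$\cond(V_j\otimes\mu)\leq n_j$, which (b) forbids. If (2) failed, the twist by
$(1,\nu,\nu^{-1})$ would lower $n_1+n_2+n_3$, which (b) also forbids.
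\end{proof}

Take a triple as in Theorem \ref{main}; the form $\ell$ exists by Theorem
\ref{prasad}. The hypotheses and the pair of vectors \eqref{vectors} are
unchanged if we exchange $V_1$ and $V_2$, or if we exchange $V_2$ and $V_3$ when
$n_2=n_3$. It is enough to reach conditions (i)--(iii) of Theorem \ref{core} by
such exchanges.

\medskip
\noindent\emph{Condition (i).} If $V_1$ or $V_2$ is good, put it first.
Otherwise, by Lemma \ref{triple}(1), both are supercuspidal and $V_3$ is good.
If we had $n_3>n_1,n_2$, then $n_3\geq2$, and Lemma \ref{good}(1) and
\eqref{conductor} would give
$\cond(\omega_3)=n_3>\cond(\omega_1\omega_2)$, against \eqref{central}. So $n_3$
equals $n_1$ or $n_2$, and we may move $V_3$ to the first place.

\medskip
\noindent\emph{Condition (ii).} Suppose that $0=n_1<n_2=n_3$. By hypothesis
$V_2$ and $V_3$ are not both supercuspidal, so one of them is good by Lemma
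\ref{triple}(1). Move it to the first place. Since it is ramified, both (i) and
(ii) now hold.

\medskip
\noindent\emph{Condition (iii).} Suppose that (i) and (ii) hold, and that
$V_2\otimes\nu$ and $V_3\otimes\nu^{-1}$ are good for some ramified $\nu$. Then
$V_2$ and $V_3$ are good too, by Lemma \ref{triple}(2). By Lemma \ref{good}(1),
the characters of $V_2$ restrict on $\OF^\times$ to $1$ and $\nu^{-1}$, and
those of $V_3$ to $1$ and $\nu$. So $\omega_1$ is unramified by \eqref{central}.
As $V_1$ is good, both its characters are unramified, and no ramified twist of
$V_1$ is good. Since $V_2$ is good and ramified, the triple $(V_2,V_1,V_3)$
satisfies (i), (ii) and (iii).

\medskip
Theorem \ref{core} now applies, and Theorem \ref{main} follows. \hfill$\square$

\end{document}
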